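\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,cite}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\Abb}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\wh}{\widehat}
\newcommand{\up}{{\mathord{\uparrow}}}
\newcommand{\dn}{{\mathord{\downarrow}}}
\newcommand{\ncint}{\mathop{\mathchoice
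 {\rlap{$\mkern3mu-$}{\displaystyle\int}}
 {\rlap{$-$}{\textstyle\int}}
 {\rlap{$\scriptstyle-$}{\scriptstyle\int}}
 {\rlap{$\scriptstyle-$}{\scriptstyle\int}}}\nolimits}

\begin{document}

\thispagestyle{empty}

\begin{center}
{\Large\textbf{Spectral action on $SU_q(2)$: an elementary proof}}

\vspace{0.5cm}
Claude. Autonomous unpublished manuscript

\vspace{1cm}
{\large\textbf{Abstract}}
\end{center}

\begin{quote}
A short proof is given of the formulae of Iochum, Levy and Sitarz for
the spectral action on the real spectral triple of $SU_q(2)$. The
fluctuation of the Dirac operator is handled by the scalar Taylor
formula, and the reality operator is removed by a single
multiplicativity property of the two leading noncommutative integrals.
\end{quote}

\tableofcontents

\section{Introduction}

Among quantum groups, $SU_q(2)$ is the one whose spectral geometry is
best understood. Chakraborty and Pal constructed an equivariant
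spectral triple on it \cite{CP}, for which Connes computed the residues
and the local index formula \cite{Cindex}. A triple $(\A,\H,\DD)$ with
the Dirac spectrum of the round 3-sphere and a reality operator $J$
was then found in \cite{DLSSV}, and its residues were obtained in
\cite{SDLSV}.

This note concerns the spectral action \cite{CC} of the latter triple,
\begin{equation}
\label{action}
\mathcal{S}(\DD_\Abb,\Phi,\Lambda):=\Tr\Phi(\DD_\Abb/\Lambda),\qquad
\DD_\Abb:=\DD+\Abb+J\Abb J^{-1},
\end{equation}
where $\Abb$ is a selfadjoint one-form and $\Phi$ an even cut-off
function. Let $D_\Abb$ be the sum of $\DD_\Abb$ and the projection on
its kernel, and put
$$
\zeta_{D_\Abb}(s):=\Tr|D_\Abb|^{-s},\qquad
\ncint T:=\Res_{z=0}\Tr\big(T|\DD|^{-z}\big),\qquad
\Phi_p:=\int_0^\infty\Phi(u)\,u^{p-1}du.
$$
For large $\Lambda$, one has \cite{CC1,EI}
\begin{equation}
\label{expansion}
\mathcal{S}(\DD_\Abb,\Phi,\Lambda)=\sum_{p=1}^3\Phi_p\,\Lambda^p
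\ncint|D_\Abb|^{-p}+\Phi(0)\,\zeta_{D_\Abb}(0)+\OO(\Lambda^{-1}).
\end{equation}
The main theorem of Iochum, Levy and Sitarz \cite[Theorem 4.3]{ILS},
restated below as Theorem \ref{main}, expresses these four coefficients
through integrals in which $J$ no longer appears.

The only proof we know of is that of \cite{ILS}, also presented in
\cite{Levy}. It starts from the pseudodifferential expansions of
\cite{CC1,EILS}. It then eliminates $J$ in its sections 4.3--4.6, by
introducing auxiliary representations, expanding one-forms in the
Poincar\'e--Birkhoff--Witt basis, evaluating the integrals with and
without $J$ as $q$-series, and comparing the results.

Here no such series has to be evaluated, and no pseudodifferential
expansion is needed. Each eigenspace of $\DD$ has a basis indexed by a
rectangle, which $J$ rotates by a half-turn. We label a point of the
rectangle by its distances to the four sides. The two leading integrals
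of a weighted shift then combine into a product of four factors in the
ring $\C[\eps]/(\eps^2)$, one for each side, and $J$ is eliminated
because $\eps^2=0$. As for the fluctuation, the spectral measure of
$\DD_\Abb$ in an eigenvector of $\DD$ has uniformly bounded moments
about the eigenvalue, so that it is enough to integrate Taylor's formula.
The only result on $SU_q(2)$ that we quote is the approximate form
\eqref{approx} of the generators, on which \cite{ILS} also relies.

Several ingredients have antecedents. Summing diagonal entries over
rectangles is the method of \cite{Cindex,SDLSV}, extended to operators
containing $J$ in \cite[Lemma 4.7, Theorem 4.9]{ILS}. The identities
\eqref{fact3} and \eqref{fact2} below were discovered in
\cite[Theorem 4.11]{ILS}, in the cases needed for the action. The
formulae of Proposition \ref{perturbation} are instances of those of
\cite{CC1,EILS}; see \cite{HMN} for a general treatment by multiple
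operator integrals. Our derivation of them is in the spirit of the
moment method for eigenvalue clusters \cite{Weinstein} and of the use of
spectral measures in Szeg\H{o} type theorems \cite{LS}, and the
recursion \eqref{Bell} is that of the noncommutative Bell polynomials
\cite{SR}.

Section 2 describes the triple and computes its noncommutative
integrals. Section 3 contains the theorem and its proof, followed by a
proof of \eqref{expansion}. An example is worked out in section 4.

\section{The $SU_q(2)$ triple}

\subsection{The spectral triple}

The data below come from \cite{DLSSV,SDLSV}, with a new labelling of the
basis. We fix $0<q<1$ and write $\N=\{0,1,\dots\}$ and
$q_n:=\sqrt{1-q^{2n}}$.

\medskip
{\it The Hilbert space:}

The usual orthonormal basis of $\H$ is made of the vectors
$|j\mu n\up\rangle$ and $|j\mu n\dn\rangle$, where $j\in\half\N$,
$\mu=-j,\dots,j$ and $n=-j^\pm,\dots,j^\pm$. Here $j^\pm:=j\pm\half$,
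with the upper sign for $\up$, and $j>0$ for $\dn$. We call such a
vector $e_x$, with
$$
x=(x_1,x_2,x_3,x_4):=(j+\mu,\ j^\pm+n,\ j-\mu,\ j^\pm-n).
$$
Thus $x$ runs over the points of $\N^4$ for which
$F_x:=(x_2+x_4)-(x_1+x_3)$ is $\pm1$. The pair $(x_1,x_2)$ is the
$(m,l)$ of \cite{ILS}. By convention $e_x=0$ when $x\notin\N^4$.

\medskip
{\it The Dirac operator:}

Its eigenvalues are $2j+\tfrac32$ on $\up$ and $-2j-\half$ on $\dn$. In
other words, $\DD=F|\DD|$ with
$$
Fe_x=F_x\,e_x,\qquad |\DD|\,e_x=\la_x\,e_x,\qquad
\la_x:=1+\half(x_1+x_2+x_3+x_4).
$$
The letter $\la$ always denotes an element of $\tfrac32+\N$. The
$\la$-eigenspace of $|\DD|$ is indexed by the two rectangles
\begin{equation}
\label{rectangles}
x_1+x_3+1=\la\mp\half,\qquad x_2+x_4+1=\la\pm\half,
\end{equation}
so its dimension is $2\la^2-\half$. We set
$$
\Tr_\la T:=\sum_{\la_x=\la}\langle e_x,Te_x\rangle,\qquad
\delta(T):=[|\DD|,T].
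$$
An operator $T$ is smoothing, $T\in OP^{-\infty}$, if
$\langle e_y,Te_x\rangle=\OO\big((\la_x\la_y)^{-N}\big)$ for every $N$.
The sign $\equiv$ stands for equality modulo $OP^{-\infty}$.

\medskip
{\it The algebra:}

The polynomial algebra $\A$ of $SU_q(2)$ is generated as a unital
$*$-algebra by two elements $a$, $b$. We identify it with its image in
the spinorial representation, about which we only need the following
fact \cite[section 2]{SDLSV}:
\begin{equation}
\label{approx}
a\equiv a_++a_-,\qquad b\equiv b_++b_-,
\end{equation}
where
\begin{align*}
a_+e_x&=q_{x_1+1}\,q_{x_2+1}\,e_{x+(1,1,0,0)},&
a_-e_x&=q^{x_1+x_2+1}\,e_{x-(0,0,1,1)},\\
b_+e_x&=q_{x_1+1}\,q^{x_2}\,e_{x+(1,0,0,1)},&
b_-e_x&=-q^{x_1}\,q_{x_2}\,e_{x-(0,1,1,0)}.
\end{align*}
The adjoints $a_+^*$, $a_-^*$, $b_+^*$, $b_-^*$ have the opposite
shifts, with respective weights $q_{x_1}q_{x_2}$, $q^{x_1+x_2+1}$,
$q_{x_1}q^{x_2}$ and $-q^{x_1}q_{x_2+1}$.

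\medskip
{\it The reality operator:}

The antiunitary $J$ sends $(\mu,n)$ to $(-\mu,-n)$, with the phase
$i^{2(2j+\mu+n)}$ on $\up$ and $i^{2(2j-\mu-n)}$ on $\dn$. Since
$x_1+x_2+x_3+x_4$ is odd, both cases read
\begin{equation}
\label{J}
Je_x=-i\,(-1)^{x_1+x_2}\,e_{x'},\qquad x':=(x_3,x_4,x_1,x_2).
\end{equation}
Hence $J^2=-1$, and $J$ commutes with $F$ and $|\DD|$. We write
$\wh T:=JTJ^{-1}$. This map is an antilinear, multiplicative involution
which preserves $OP^{-\infty}$.

\subsection{Weighted shifts}

Call a sequence $f:\N\to\C$ \emph{admissible} if
$f(n)=f(\infty)+\OO(q^n)$ for some number $f(\infty)$. Such sequences
are extended by zero to the negative integers.

\begin{definition}
An operator $W$ is elementary if
\begin{equation}
\label{elementary}
We_x=f_1(x_1)f_2(x_2)f_3(x_3)f_4(x_4)\,e_{x+\xi},
\end{equation}
where the $f_i$ are admissible and the shift $\xi\in\Z^4$ satisfies
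$\xi_1+\xi_3=\xi_2+\xi_4$. It is a left operator if moreover
$f_3=f_4=1$ on $\N$ and
\begin{equation}
\label{left}
\xi_3\neq0\ \Rightarrow\ f_1(\infty)=0,\qquad
\xi_4\neq0\ \Rightarrow\ f_2(\infty)=0.
\end{equation}
Let $\E$ be the linear span of $OP^{-\infty}$ and the elementary
operators, and $X$ that of $OP^{-\infty}$ and the left operators.
\end{definition}

Condition \eqref{left} says that a left operator can change the distance
to one side of the rectangle only near the opposite side. By inspection,
$1$, $a_\pm$, $b_\pm$ and their adjoints are left operators.

\begin{lemma}
\label{algebras}
(i) $\E$ is an algebra of bounded operators which has $OP^{-\infty}$ as
an ideal and is stable under $\delta$ and $T\mapsto\wh T$. For $T\in\E$,
one has $[F,T]\equiv0$ and $[\DD,T]\equiv F\delta(T)$.

(ii) $X$ is a $\delta$-stable subalgebra of $\E$ containing $\A$.
\end{lemma}

\begin{proof}
$(i)$ The operator \eqref{elementary} is bounded, commutes with $F$ and
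satisfies $\delta(W)=(\xi_1+\xi_3)W$. Its product with a smoothing
operator, on either side, is smoothing. If $Y$ is elementary with
sequences $g_i$ and shift $\eta$, then
\begin{equation}
\label{product}
YW\text{ is elementary, with sequences }n\mapsto g_i(n+\xi_i)f_i(n)
\text{ and shift }\eta+\xi.
\end{equation}
By \eqref{J},
\begin{equation}
\label{hat}
(-1)^{\xi_1+\xi_2}\,\wh W\text{ is elementary, with sequences }
\bar f_3,\bar f_4,\bar f_1,\bar f_2\text{ and shift }\xi'.
\end{equation}
Finally, $[\DD,T]=F\delta(T)+[F,T]\,|\DD|$.

$(ii)$ If $Y$ and $W$ are left operators, $YW$ inherits \eqref{left}.
Its third sequence is the indicator function of $n+\xi_3\geq0$. This
differs from $1$ only when $\xi_3<0$, and then $f_1(n)=\OO(q^n)$.
Replacing it by $1$ thus changes the weight by
$\OO(q^{x_1+x_3})=\OO(q^{\la_x})$, which is a smoothing change. The
same holds for the fourth sequence, so $YW\in X$. The inclusion
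$\A\subset X$ now follows from \eqref{approx}.
\end{proof}

All these operators preserve the space
$\bigcap_N\operatorname{Dom}|\DD|^N$, on which the computations with
$\DD$ are performed.

\subsection{The noncommutative integrals}

Let $\eps$ be a formal variable with $\eps^2=0$ and $\bar\eps=\eps$. To
an admissible sequence we attach
$$
[f]:=f(\infty)+\eps\sum_{n\geq0}\big(f(n)-f(\infty)\big).
$$
Its two coefficients are the values of the functionals $\tau_1$ and
$\tau_0$ of \cite{Cindex,ILS} on the diagonal operator $f$. For
$T\in\E$, we abbreviate
$$
I_p(T):=\ncint T|\DD|^{-p},\qquad
\tau(T):=\half\big(I_3(T)+\eps\,I_2(T)\big).
$$

\begin{lemma}
\label{traces}
For $T\in\E$,
\begin{equation}
\label{polynomial}
\Tr_\la T=I_3(T)\,\la^2+I_2(T)\,\la+I_1(T)+\OO(\la^{-\infty}).
\end{equation}
The function $\zeta^T(s):=\Tr(T|\DD|^{-s})$ is meromorphic on $\C$, with
at most simple poles at $1,2,3$, and grows polynomially in vertical
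strips. For the elementary operator \eqref{elementary},
\begin{equation}
\label{tau}
\tau(W)=[f_1][f_2][f_3][f_4]\ \text{ if }\xi=0,\qquad
\tau(W)=0\ \text{ if }\xi\neq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $f$, $g$ be admissible and $[f][g]=\alpha+\eps\beta$. Splitting each
sequence into its limit and a remainder $\OO(q^n)$ gives
$$
\sum_{m+m'+1=n}f(m)\,g(m')=\alpha n+\beta+\OO(nq^n).
$$
If $\xi\neq0$, then $\Tr_\la W=0$. If $\xi=0$, write
$[f_1][f_3]=\alpha+\eps\beta$ and $[f_2][f_4]=\alpha'+\eps\beta'$.
Summing over the rectangles \eqref{rectangles}, we find, up to
$\OO(\la^{-\infty})$,
\begin{equation}
\label{explicit}
\Tr_\la W=\sum_\pm\big(\alpha(\la\mp\half)+\beta\big)
\big(\alpha'(\la\pm\half)+\beta'\big)
=2(\alpha\la+\beta)(\alpha'\la+\beta')-\half\alpha\alpha'.
\end{equation}
So for every $T\in\E$ there are constants $c_p$ such that
$\Tr_\la T=\sum_{p=1}^3c_p\la^{p-1}+\OO(\la^{-\infty})$. In terms of the
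Hurwitz function, $\zeta^T(s)$ is then
$\sum_pc_p\,\zeta(s-p+1,\tfrac32)$ plus a Dirichlet series which
converges absolutely on all of $\C$. This proves the assertions on
$\zeta^T$ and shows that $c_p=I_p(T)$. Formula \eqref{tau} is read off
from \eqref{explicit}.
\end{proof}

\begin{corollary}
\label{rules}
(i) $I_p\big(\delta(T)\big)=0$ and $I_p(\wh T)=\overline{I_p(T)}$ for
$T\in\E$.

(ii) The value of $I_3$ on a product of elements of $\E$ does not depend
on the order of the factors.

(iii) $I_3(1)=2$, $I_2(1)=0$, $I_1(1)=-\half$ and $\zeta^1(0)=0$.
\end{corollary}

\begin{proof}
$(i)$ One has $\Tr_\la\delta(T)=0$ and
$\Tr_\la\wh T=\overline{\Tr_\la T}$.

$(ii)$ By \eqref{tau}, $I_3(W)$ depends only on the shift and on the
limits $f_i(\infty)$. By \eqref{product}, shifts add and limits multiply.

$(iii)$ We have $\Tr_\la1=2\la^2-\half$, which vanishes at $\la=\half$.
Hence $\zeta^1(s)=2\zeta(s-2,\half)-\half\zeta(s,\half)$, and
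$\zeta(s,\half)=(2^s-1)\zeta(s)$ is zero at $0$ and $-2$.
\end{proof}

\section{Reality operator and spectral action}

\subsection{Main result}

As in \cite[section 4.1]{ILS}, let $\Abb=\sum_iy_i[\DD,z_i]$ be a
selfadjoint one-form, the sum being finite with $y_i,z_i\in\A$, and let
$A:=\sum_iy_i\,\delta(z_i)$ be the associated $\delta$-one-form.

\begin{theorem}[Iochum--Levy--Sitarz]
\label{main}
The coefficients in \eqref{expansion} are given by
\begin{align*}
\ncint|D_\Abb|^{-3}&=2,\\
\ncint|D_\Abb|^{-2}&=-4\ncint A|\DD|^{-3},\\
\ncint|D_\Abb|^{-1}&=-\half+2\Big(\ncint A^2|\DD|^{-3}
-\ncint A|\DD|^{-2}\Big)+\Big|\ncint A|\DD|^{-3}\Big|^2,\\
\zeta_{D_\Abb}(0)&=-2\ncint A|\DD|^{-1}+\ncint A^2|\DD|^{-2}
-\tfrac23\ncint A^3|\DD|^{-3}\\
&\quad+\overline{\ncint A|\DD|^{-3}}\,\Big(\half\ncint A|\DD|^{-2}
-\ncint A^2|\DD|^{-3}\Big)
+\half\ncint A|\DD|^{-3}\ \overline{\ncint A|\DD|^{-2}}.
\end{align*}
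\end{theorem}

We first eliminate $J$ from the integrals, and then relate the
coefficients to these integrals.

\subsection{Noncommutative integrals with the reality operator}

\begin{prop}
\label{factorization}
For all $S,T\in X$, one has $\tau(S\wh T)=\tau(S)\,\overline{\tau(T)}$.
Equivalently,
\begin{align}
I_3(S\wh T)&=\half\,I_3(S)\,\overline{I_3(T)},\label{fact3}\\
I_2(S\wh T)&=\half\,I_2(S)\,\overline{I_3(T)}
+\half\,I_3(S)\,\overline{I_2(T)}.\label{fact2}
\end{align}
\end{prop}

\begin{proof}
Both sides are sesquilinear and vanish if $S$ or $T$ is smoothing. So
let $S$ be a left operator with sequences $f_1,f_2$ and shift $\xi$, and
$T$ one with sequences $g_1,g_2$ and shift $\eta$. By \eqref{product}
and \eqref{hat}, $S\wh T$ is, up to sign, elementary with shift
$\xi+\eta'$, and its four sequences have the limits
\begin{equation}
\label{limits}
f_1(\infty),\quad f_2(\infty),\quad\overline{g_1(\infty)},\quad
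\overline{g_2(\infty)}.
\end{equation}

If $\xi=\eta=0$, the sign is $+$ and the sequences are exactly
$f_1,f_2,\bar g_1,\bar g_2$. The claim is then \eqref{tau}.

Otherwise $\tau(S)\overline{\tau(T)}=0$, and $\tau(S\wh T)$ also
vanishes unless $\xi=-\eta'\neq0$. In this last case
$\xi=(-\eta_3,-\eta_4,\xi_3,\xi_4)$ has at least two nonzero entries,
because $\xi_1+\xi_3=\xi_2+\xi_4$. By \eqref{left}, two of the limits
\eqref{limits} are zero. Two factors in \eqref{tau} are therefore
multiples of $\eps$, and $\tau(S\wh T)=0$.
\end{proof}

\subsection{Fluctuations and moments}

In this subsection, $B$ is a selfadjoint operator such that $B\equiv FV$
for some $V\in\E$. The operator $\DD_1:=\DD+B$ is a bounded perturbation
of $\DD$, so it is selfadjoint with compact resolvent. Let $D_1$ be its
sum with the projection on its kernel, and define $V_k\in\E$ by
\begin{equation}
\label{Bell}
V_0:=1,\qquad V_{k+1}:=VV_k+\delta(V_k).
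\end{equation}
Let $\mu_x$ be the spectral measure of $F_x\DD_1-\la_x$ in the vector
$e_x$, and $\mu_\la:=\sum_{\la_x=\la}\mu_x$.

\begin{lemma}
\label{moments}
For all $k,N\in\N$,
$$
\int t^k\,d\mu_\la(t)=\Tr_\la V_k+\OO(\la^{-\infty}),\qquad
\int(1+|t|)^N\,d\mu_\la(t)=\OO(\la^2).
$$
\end{lemma}

\begin{proof}
Put $U_0:=1$ and $U_{k+1}:=BU_k+[\DD,U_k]$. By induction,
$(\DD_1-F_x\la_x)^ke_x=U_ke_x$, and $U_k\equiv F^kV_k$ by Lemma
\ref{algebras}. The $k$-th moment of $\mu_x$ is thus
$\langle e_x,F^kU_ke_x\rangle$, with $F^kU_k\equiv V_k$. This is the
first formula. The second follows from the first for even $k$.
\end{proof}

\begin{prop}
\label{perturbation}
The function $\zeta_{D_1}(s):=\Tr|D_1|^{-s}$ is meromorphic on $\C$,
with at most simple poles at $p=1,2,3$, and grows polynomially in
vertical strips. Moreover,
\begin{align}
\ncint|D_1|^{-p}=\Res_{s=p}\zeta_{D_1}(s)
&=\sum_{k=0}^{3-p}\binom{-p}{k}I_{p+k}(V^k),\label{residues}\\
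\zeta_{D_1}(0)&=\sum_{k=1}^3\frac{(-1)^k}{k}\,I_k(V^k).\label{value}
\end{align}
\end{prop}

\begin{proof}
Let $h_s(u):=|u|^{-s}$ for $u\neq0$ and $h_s(0):=1$, so that
$|D_1|^{-s}=h_s(\DD_1)$. As $h_s$ is even,
$$
\Tr_\la|D_1|^{-s}=\int h_s(\la+t)\,d\mu_\la(t),
$$
which is an entire function of $s$ by Lemma \ref{moments}. Fix $K\geq4$
and $R>0$. There are $C$ and $N$ such that, for $|\Re s|\leq R$, for
all $\la$ and for $t$ in the support of $\mu_\la$,
\begin{equation}
\label{Taylor}
\Big|h_s(\la+t)-\sum_{k<K}\binom{-s}{k}\la^{-s-k}t^k\Big|
\leq C(1+|s|)^K\la^{-\Re s-K}(1+|t|)^N.
\end{equation}
Indeed, for $|t|\leq\la/2$ this is Taylor's formula. For $|t|>\la/2$, we
have $1<\la<2|t|$, and $|\la+t|$ is either $0$ or lies between the
smallest nonzero eigenvalue of $|\DD_1|$ and $3|t|$. Each term on the
left then satisfies the bound separately.

Integrating \eqref{Taylor} with Lemma \ref{moments}, we obtain
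\begin{equation}
\label{local}
\Tr_\la|D_1|^{-s}=\sum_{k<K}\binom{-s}{k}\la^{-s-k}\Tr_\la V_k
+\rho_\la(s),
\end{equation}
where $|\rho_\la(s)|\leq C'(1+|s|)^K\la^{2-K-\Re s}$ for
$|\Re s|\leq R$. Each $\rho_\la$ is entire, and $\rho_\la(0)=0$ because
at $s=0$ the other terms reduce to $\Tr_\la1$ on both sides. Summing
over $\la$ shows that $|D_1|^{-s}$ is trace-class for $\Re s>3$, with
$$
\zeta_{D_1}(s)=\sum_{k<K}\binom{-s}{k}\zeta^{V_k}(s+k)+\rho(s).
$$
Here $\rho:=\sum_\la\rho_\la$ is holomorphic on $\Re s>3-K$, is
polynomially bounded in the closed vertical strips of this half-plane,
and vanishes at $0$.

By Lemma \ref{traces}, $\zeta^{V_k}(s+k)$ has at most simple poles at
$1-k$, $2-k$, $3-k$. Those which are not positive are cancelled by the
zeros $0,-1,\dots,1-k$ of $\binom{-s}{k}$. Since $K$ is arbitrary, the
first assertion follows. The same identity gives the residue in
\eqref{residues}, with $V_k$ in place of $V^k$. It also gives
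\eqref{value} with $V_k$ in place of $V^k$, since $\zeta^1(0)=0$ and
$\binom{-s}{k}=\frac{(-1)^k}{k}s+\OO(s^2)$ for $k\geq1$. To compute
$\ncint|D_1|^{-p}$, multiply \eqref{local} at $s=p$ by $\la^{-z}$ and
sum over $\la$. The remainder is holomorphic at $z=0$, and the residue
there is the same as that of $\zeta_{D_1}$ at $p$.

It remains to pass from $V_k$ to $V^k$. We have $V_1=V$,
$V_2=V^2+\delta(V)$ and $V_3=V^3+V\delta(V)+\delta(V_2)$. By Corollary
\ref{rules}, the $I_p$ vanish on the range of $\delta$, and
$I_3\big(V\delta(V)\big)=\half I_3\big(\delta(V^2)\big)=0$. As $V_3$
occurs only under $I_3$, the proof is complete.
\end{proof}

\subsection{Proof of Theorem \ref{main} and a corollary}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{algebras}, $A\in X$ and $\Abb\equiv FA$. Since $J$
commutes with $F$, Proposition \ref{perturbation} applies to
$B=\Abb+J\Abb J^{-1}$ with $V=A+\wh A$. Moreover
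$A^*\equiv\Abb F\equiv A$, so by \eqref{polynomial} the numbers
$$
A_{k,p}:=I_p(A^k)=\ncint A^k|\DD|^{-p}
$$
are real. Note that $V^2=T+\wh T$ with $T=A^2+A\wh A$, and that the
factors of $V^3$ may be reordered under $I_3$. Corollary \ref{rules} and
Proposition \ref{factorization} therefore give
\begin{align*}
I_p(V)&=2A_{1,p},\\
I_3(V^2)&=2\Re\,I_3(A^2+A\wh A)=2A_{2,3}+A_{1,3}^2,\\
I_2(V^2)&=2\Re\,I_2(A^2+A\wh A)=2A_{2,2}+2A_{1,3}A_{1,2},\\
I_3(V^3)&=2\Re\,I_3(A^3+3A^2\wh A)=2A_{3,3}+3A_{2,3}A_{1,3}.
\end{align*}
Inserting these values in \eqref{residues} and \eqref{value}, we get
\begin{align*}
\ncint|D_\Abb|^{-3}&=I_3(1)=2,\\
\ncint|D_\Abb|^{-2}&=I_2(1)-2I_3(V)=-4A_{1,3},\\
\ncint|D_\Abb|^{-1}&=I_1(1)-I_2(V)+I_3(V^2)
=-\half+2(A_{2,3}-A_{1,2})+A_{1,3}^2,\\
\zeta_{D_\Abb}(0)&=-I_1(V)+\half I_2(V^2)-\tfrac13I_3(V^3)\\
&=-2A_{1,1}+A_{2,2}-\tfrac23A_{3,3}+A_{1,3}(A_{1,2}-A_{2,3}).
\end{align*}
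The $A_{k,p}$ being real, these are the stated formulae.
\end{proof}

The expansion \eqref{expansion} itself need not be quoted, as it follows
from Proposition \ref{perturbation} by the usual Mellin argument.

\begin{corollary}
For every even Schwartz function $\Phi$, \eqref{expansion} holds with a
remainder $\OO(\Lambda^{-2})$. If $\Phi$ is constant near $0$, the
remainder is $\OO(\Lambda^{-\infty})$.
\end{corollary}

\begin{proof}
Integration by parts shows that $M(s):=\int_0^\infty\Phi(u)u^{s-1}du$
extends meromorphically to $\C$ and decreases rapidly in vertical
strips. Its poles are simple and located at $s=-n$, $n\in\N$, with
residues $\Phi^{(n)}(0)/n!$. By Mellin inversion,
$$
\Tr\Phi(|D_\Abb|/\Lambda)=\frac1{2\pi i}\int_{\Re s=4}
M(s)\,\Lambda^s\,\zeta_{D_\Abb}(s)\,ds.
$$
Move the contour to the left. The poles $3,2,1,0$ produce the four terms
of \eqref{expansion}. There is no pole at $-1$ since $\Phi'(0)=0$, and
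no negative pole at all if $\Phi$ is constant near $0$. Finally, the
left-hand side differs from \eqref{action} by
$\big(\Phi(1/\Lambda)-\Phi(0)\big)\dim\Ker\DD_\Abb$, which is of the
order of the announced remainder.
\end{proof}

\section{An example}

Take for $\Abb$ the selfadjoint part of $a^*[\DD,a]$. Since
$a^*\delta(a)\equiv(a_+^*+a_-^*)(a_+-a_-)$, we have
$A\equiv a_+^*a_+-a_-^*a_-$. Modulo $OP^{-\infty}$, this is the diagonal
operator with entries
$(1-q^{2x_1+2})(1-q^{2x_2+2})-q^{2x_1+2x_2+2}$. Formula
\eqref{explicit} and geometric sums give $A_{k,3}=2$ and
$$
A_{1,2}=\tfrac{4q^2}{q^2-1},\qquad
A_{2,2}=\tfrac{4q^2(q^2+2)}{q^4-1},\qquad
A_{1,1}=\tfrac{3q^2+1}{2(q^2-1)}.
$$
Therefore
$$
\mathcal{S}(\DD_\Abb,\Phi,\Lambda)=2\Phi_3\Lambda^3-8\Phi_2\Lambda^2
+\tfrac{q^2+15}{2(1-q^2)}\,\Phi_1\Lambda
+\tfrac{11q^4+36q^2+13}{3(q^4-1)}\,\Phi(0)+\OO(\Lambda^{-2}),
$$
in agreement with the coefficients listed for $a^*[\DD,a]$ in
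\cite[section 6]{ILS}.

\section{Conclusion}

The theorem of \cite{ILS} has been reduced to a sum over two rectangles,
the identity $\tau(S\wh T)=\tau(S)\overline{\tau(T)}$, and Taylor's
formula. This identity is not special to one-forms, since it holds on
the whole algebra $X$. It reflects the fact that $\A$ and $J\A J^{-1}$
depart from constant-weight shifts along complementary pairs of sides,
so that they interact only near the corners, which $I_3$ and $I_2$ do
not detect. The commutation relations of $\A$, the commutant property
and the first-order condition were not used.

\end{document}
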